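\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\comp}{\mathrm{comp}}

\title[Quantum ergodicity for pseudo-Laplacians]{A short proof of quantum ergodicity for pseudo-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Studnia's quantum ergodicity theorem for the
pseudo-Laplacian of a surface with hyperbolic cusps. One elementary bound on
Fourier coefficients takes care of both the singular circle and the cusps.
\end{abstract}

\maketitle

If the geodesic flow of a closed Riemannian manifold is ergodic, then almost
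all eigenfunctions of the Laplacian spread uniformly over the unit cotangent
bundle at high frequency. This is the quantum ergodicity theorem of Shnirelman
\cite{Sh}, Zelditch \cite{Ze1} and Colin de Verdi\`ere \cite{CdV2}. It was
extended to manifolds with boundary by G\'erard--Leichtnam \cite{GeLe} and
Zelditch--Zworski \cite{ZeZw}; see \cite{No} for a recent survey.

On a surface with cusps, the Laplacian has continuous spectrum. One can keep
it and include the Eisenstein series in the statement, as Zelditch \cite{Ze2}
and Bonthonneau--Zelditch \cite{BoZe} did. One can also remove it, by forcing
the zero Fourier mode to vanish above a height $c$ in each cusp. This gives the
\emph{pseudo-Laplacian} $\Delta_c$ of Lax--Phillips \cite{LaPh} and Colin de
Verdi\`ere \cite{CdV1}, whose spectrum is discrete. Answering a question of
Zelditch, Studnia \cite{St} proved the following result. The notation is
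explained in Section \ref{prelim}.

\begin{thm}\label{main}
Let $X$ be a Riemannian surface with finitely many hyperbolic cusps, whose
geodesic flow is ergodic for the normalized Liouville measure $\mu$ on $S^*X$.
Let $0<\lambda_0^2\leq\lambda_1^2\leq\cdots$ be the positive eigenvalues of
$\Delta_c-\frac14$, with multiplicity, and let $(u_j)$ be any corresponding
orthonormal family of eigenfunctions. Set $h_j=\lambda_j^{-1}$ and
$N(\lambda)=|\{j:\lambda_j\leq\lambda\}|$. For every $a\in S^0(T^*X)$ with
compact support in space,
\[
\lim_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{\lambda_j\leq\lambda}
\left|\langle\Op_{h_j}(a)u_j,u_j\rangle-\int_{S^*X}a\,d\mu\right|^2=0 .
\]
\end{thm}

Two difficulties are absent from the compact case: the $u_j$ do not solve the
eigenvalue equation of the Laplacian on the circle $r=c$, and their mass could
escape into the cusps. In \cite{St}, the first is met by stationary phase
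estimates for pseudodifferential operators acting on the length measure of the
circle, and by propagating only along trajectories that avoid the wave front
set of this measure. The second is met by a microlocal study of each Fourier
mode in the cusp.

We replace both arguments by one inequality, Lemma \ref{key}. It says that a
single Fourier mode carries, for all the $u_j$ with $\lambda_j\leq\lambda$
together, a mass $\mathcal O(\lambda)$ per unit of height, whereas the total
mass $N(\lambda)$ is at least of order $\lambda^2$. We use it twice:

\noindent 1) For the zero mode, it shows that almost every $u_j$ is close in
$L^2_{\rm loc}$ to an exact eigenfunction of the Laplacian. After this the
singular circle plays no role.

\noindent 2) For the other modes, it rules out escape of mass, because at
height $r$ only $\mathcal O(\lambda e^{-r})$ of them matter.

\noindent The rest is a Hilbert space argument. The square root of the limiting
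variance is a seminorm in $a$, bounded by the norm of $L^2(S^*X)$. It vanishes
on derivatives along the flow and is small on cutoffs close to $1$, so it is
zero by ergodicity. We need neither the Weyl law for $\Delta_c$ nor any
propagation of symbols.

Several ingredients are borrowed. The exact eigenfunctions of 1) come from
\cite{CdV1}. They appear in \cite[Section 2.1]{St}, where they serve to compute
$\Delta u_j$, and the smallness of the zero mode on average can also be deduced
from that section. What we add is to run the microlocal argument on these
functions instead of the $u_j$, and to obtain 2) by counting modes. The proof of
Lemma \ref{key} is the classical passage from a Sobolev inequality to a bound on
a spectral function, see \cite[Section 17.5]{Ho}. High modes are controlled by
the energy as in \cite{LaPh} and \cite[Section 5]{St}. The Hilbert--Schmidt
argument of Section \ref{variance} is that of \cite[Section 3.2]{St}, see also
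\cite[Appendix D]{DyGu}, and cutoffs close to $1$ are used in the same way in
\cite{BoZe,St}. The density argument of Section \ref{end} comes from F.~Riesz's
proof of the mean ergodic theorem; for an infinitesimal approach to quantum
ergodicity in another setting, see \cite{CHT}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

The surface $X$ is the union of a compact part and of finitely many cusps
$(c_0,\infty)_r\times(\R/\Z)_\theta$ with metric $dr^2+e^{-2r}d\theta^2$. In a
cusp, the area element is $e^{-r}drd\theta$ and the non-negative Laplacian is
$\Delta=-\partial_r^2+\partial_r-e^{2r}\partial_\theta^2$. Fourier expansions
always refer to one cusp at a time, while sets such as $\{r>R\}$ are unions over
all cusps. We write
\[
u(r,\theta)=e^{r/2}\sum_{k\in\Z}v_k(r)e^{2\pi ik\theta}
\]
and call $v_k$ the $k$-th mode of $u$. If $u\in H^1(X)$, then
$v_k\in H^1(c_0,\infty)$. With $\|\cdot\|$ the norm of $L^2(X)$, Parseval's
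formula gives
\begin{equation}\label{parseval}
\begin{gathered}
\sum_k\int_{c_0}^\infty|v_k|^2\,dr\leq\|u\|^2,\\
\sum_k\int_{c_0}^\infty\Big(|v_k'+\tfrac12v_k|^2+(2\pi ke^r)^2|v_k|^2\Big)dr
\leq\|\nabla u\|^2 .
\end{gathered}
\end{equation}

Let $p(x,\xi)=|\xi|_g^2$, let $H_p$ be its Hamiltonian vector field and let
$\Phi^t$ be the flow of $H_p$. On $S^*X$ this is the geodesic flow at double
speed, and it preserves the probability measure $\mu$. Constants $C$ never
depend on $j$, $h$, $\lambda$ or $R$.

\subsection{The pseudo-Laplacian}

Fix $c>c_0$ in each cusp. Let $L^2_{0,c}$ be the space of $u\in L^2(X)$ whose
zero modes vanish for $r\geq c$, and let $H^1_{0,c}=H^1(X)\cap L^2_{0,c}$. The
operator $\Delta_c$ is the self-adjoint operator on $L^2_{0,c}$ associated with
the form $\|\nabla u\|^2$ on $H^1_{0,c}$. It has compact resolvent
\cite[Theorem 2]{CdV1}, so the statement of Theorem \ref{main} makes sense.
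By definition, $u_j\in H^1_{0,c}$ and
\begin{equation}\label{weak}
\langle\nabla u_j,\nabla\varphi\rangle
=(\lambda_j^2+\tfrac14)\langle u_j,\varphi\rangle
\qquad\text{for all }\varphi\in H^1_{0,c}.
\end{equation}
The modes of $u_j$ are denoted by $v_{j,k}$. Discarding finitely many $u_j$
changes no limit, so we assume that all $\lambda_j>1$.

The only information we need on the counting function is that, for large
$\lambda$,
\begin{equation}\label{count}
N(\lambda)\geq\lambda^2/C .
\end{equation}
To see this, take a coordinate square $[0,\pi]^2$ disjoint from $\{r\geq c\}$.
The functions $\sin(mx_1)\sin(nx_2)$ with $1\leq m,n\leq\kappa\lambda$, extended
by zero, lie in $H^1_{0,c}$. If $\kappa>0$ is a small constant, then
$\|\nabla u\|\leq\lambda\|u\|$ on their span, and the min-max principle gives
\eqref{count}.

For a bounded sequence $(x_j)$ and a symbol $a$ as in Theorem \ref{main}, put
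\begin{gather*}
\|x_j\|_\av=\limsup_{\lambda\to\infty}
\Big(\frac1{N(\lambda)}\sum_{\lambda_j\leq\lambda}|x_j|^2\Big)^{1/2},\\
M(a)=\Big\|\langle\Op_{h_j}(a)u_j,u_j\rangle-\int_{S^*X}a\,d\mu\Big\|_\av .
\end{gather*}
Both are seminorms, and we have to prove that $M(a)=0$.

\subsection{Tools from semiclassical analysis}

Let $S^m_\comp$ be the space of $a\in C^\infty(T^*X)$ that vanish for $x$
outside a compact set and satisfy
$|\partial_x^\alpha\partial_\xi^\beta a|\leq
C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}$ in coordinates. Take a locally
finite family of relatively compact charts $\varphi_i$ with convex images, and a
subordinate partition of unity $\sum\chi_i^2=1$. As in \cite{St}, set
\[
\Op_h(a)=\sum_i\chi_i\,\varphi_i^*\,((\varphi_i)_*a)^w(x,hD)\,(\varphi_i)_*\,\chi_i ,
\]
where $w$ denotes the Weyl quantization. Other choices change $\Op_h(a)$ by
$\mathcal O(h)$ in norm when $a\in S^0_\comp$, so they do not affect the theorem.
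A function of $x$ alone is quantized as a multiplication operator, and
$\Op_{th}(a)=\Op_h(a(x,t\xi))$ for $t>0$.

We use three standard rules of the calculus \cite[Section 14.2]{Zw}. For
$0<h\leq1$,
\begin{align}
\Op_h(a)&=\mathcal O(1),&&a\in S^0_\comp,\label{bounded}\\
\Op_h((p-1)f)&=\Op_h(f)(h^2\Delta-1)+\mathcal O(h),&&f\in S^{-2}_\comp,\label{product}\\
\Op_h(H_pb)&=ih[\Delta,\Op_h(b)]+\mathcal O(h),&&b\in C_c^\infty(T^*X).\label{bracket}
\end{align}
The bounds are in operator norm on $L^2$. They are uniform on bounded families
of symbols with a common compact support in space. For such a family, all the
operators above, remainders included, have kernels supported in $K\times K$ for
one compact set $K\subset X$. They can therefore be applied to functions that
are only locally in $L^2$.

We also use the Hilbert--Schmidt asymptotics, whose proof is recalled in the
appendix: for $b\in C_c^\infty(T^*X)$,
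\begin{equation}\label{hs}
\lim_{h\to0}h^2\|\Op_h(b)\|_\HS^2=(2\pi)^{-2}\int_{T^*X}|b|^2\,dxd\xi .
\end{equation}

\section{Removing the singular circle}

\subsection{A bound on the Fourier modes}

\begin{lem}\label{key}
For all $k\in\Z$, $r>c_0$ and $\lambda\geq1$,
\[
\sum_{\lambda_j\leq\lambda}|v_{j,k}(r)|^2\leq4\lambda .
\]
\end{lem}

\begin{proof}
If $v$ is the $k$-th mode of a function $u\in H^1(X)$, then by \eqref{parseval}
\[
|v(r)|^2=\int_r^\infty|v|^2-2\operatorname{Re}\int_r^\infty\overline v\,(v'+\tfrac12v)
\leq\|u\|^2+2\|u\|\,\|\nabla u\| .
\]
Let $S$ be the sum to be estimated, and take
$u=\sum_{\lambda_j\leq\lambda}\overline{v_{j,k}(r)}\,u_j$. Then $v(r)=S$ and
$\|u\|^2=S$, while $\|\nabla u\|^2\leq(\lambda+\frac12)^2S$ by \eqref{weak}.
Hence $S^2\leq(2\lambda+2)S$.
\end{proof}

\subsection{Comparison with eigenfunctions of the Laplacian}

\begin{prop}\label{exact}
There are functions $w_j\in C^\infty(X)$ and a bounded sequence $\eps_j\geq h_j$
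with $\|\eps_j\|_\av=0$ such that $\Delta w_j=(\lambda_j^2+\frac14)w_j$ on $X$
and, for every compact set $K\subset X$,
\[
\|w_j-u_j\|_{L^2(K)}\leq C_K\eps_j .
\]
In particular, $\|w_j\|_{L^2(K)}$ is bounded.
\end{prop}

\begin{proof}
In \eqref{weak} we may take any test function supported outside $\{r\geq c\}$,
and any test function $f(r)e^{2\pi ik\theta}$ in a cusp with $k\neq0$. So the
distribution $(\Delta-\lambda_j^2-\frac14)u_j$ vanishes outside $\{r\geq c\}$,
and its modes of index $k\neq0$ vanish in the whole cusp.

On functions $e^{r/2}v(r)$, the eigenvalue equation reads $-v''=\lambda_j^2v$.
Since $v_{j,0}$ is continuous and vanishes at $c$, there is a constant $\alpha_j$
such that
\[
v_{j,0}(r)=\alpha_j\sin(\lambda_j(r-c))\qquad\text{for }c_0<r\leq c .
\]
Define $w_j$ by letting this sine continue in each cusp:
\[
w_j=u_j+\mathbf 1_{\{r>c\}}\,\alpha_je^{r/2}\sin(\lambda_j(r-c)).
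\]
Now every mode solves the eigenvalue equation on $(c_0,\infty)$. Thus
$\Delta w_j=(\lambda_j^2+\frac14)w_j$ on $X$ as distributions, and $w_j$ is smooth
by elliptic regularity.

Let $\eps_j=h_j+\sum|\alpha_j|$, the sum being over the cusps. The bound on
$w_j-u_j$ is then immediate. The integrals
$\int_{c_0}^c\sin^2(\lambda_j(r-c))\,dr$ are positive and tend to $(c-c_0)/2$, so
\[
|\alpha_j|^2\leq C\int_{c_0}^c|v_{j,0}|^2\,dr .
\]
Hence $(\alpha_j)$ is bounded, and
$\sum_{\lambda_j\leq\lambda}|\alpha_j|^2\leq C\lambda$ by Lemma \ref{key}. With
\eqref{count} and $h_j\to0$, this gives $\|\eps_j\|_\av=0$.
\end{proof}

\section{Ellipticity and the variance bound}\label{variance}

\begin{lem}\label{elliptic}
Let $f$ range over a bounded family in $S^{-2}_\comp$ with a common compact
support in space. Then $\|\Op_{h_j}((p-1)f)u_j\|\leq C\eps_j$.
\end{lem}

\begin{proof}
We have $(h_j^2\Delta-1)w_j=\frac14h_j^2w_j$, so
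$\|\Op_{h_j}((p-1)f)w_j\|\leq Ch_j$ by \eqref{product}. Replacing $w_j$ by $u_j$
costs at most $C\eps_j$, by \eqref{bounded} and Proposition \ref{exact}.
\end{proof}

\begin{prop}[Variance bound]\label{bound}
There is a constant $C_0$, independent of $a$ and of its support, such that
$M(a)\leq C_0\|a\|_{L^2(S^*X)}$ for all $a\in S^0_\comp$.
\end{prop}

\begin{proof}
Fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,1]$, and let
$b(x,\xi)=\psi(|\xi|)a(x,\xi/|\xi|)$. For $t\in[\frac12,1]$, the symbol
$a-b(x,t\xi)$ vanishes on $S^*X$. It thus equals $(p-1)f_t$, where the family
$(f_t)$ is as in Lemma \ref{elliptic}.

If $2^{n-1}<\lambda_j\leq2^n$, take $t=2^{-n}\lambda_j$. Then
$\Op_{h_j}(b(x,t\xi))=\Op_{2^{-n}}(b)$, so the lemma gives
\[
|\langle\Op_{h_j}(a)u_j,u_j\rangle|\leq y_j+C\eps_j,
\qquad y_j:=\|\Op_{2^{-n}}(b)u_j\| .
\]
Since the $u_j$ are orthonormal, \eqref{hs} yields, as $\lambda\to\infty$,
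\[
\sum_{\lambda_j\leq\lambda}y_j^2
\leq\sum_{2\leq2^n<2\lambda}\|\Op_{2^{-n}}(b)\|_\HS^2
\leq\lambda^2\Big(\int_{T^*X}|b|^2\,dxd\xi+o(1)\Big).
\]
In polar coordinates, $\int|b|^2$ is a fixed multiple of $\|a\|^2_{L^2(S^*X)}$.
We conclude with \eqref{count}, $\|\eps_j\|_\av=0$ and
$|\int a\,d\mu|\leq\|a\|_{L^2(S^*X)}$.
\end{proof}

\section{Flow invariance}

\begin{prop}\label{invariance}
For every $b\in C_c^\infty(T^*X)$, we have $M(H_pb)=0$.
\end{prop}

\begin{proof}
The function $\Op_{h_j}(b)w_j$ is smooth and compactly supported, and $w_j$ is an
eigenfunction of $\Delta$ with real eigenvalue. Green's formula therefore gives
$\langle[\Delta,\Op_{h_j}(b)]w_j,w_j\rangle=0$. By \eqref{bracket} and
Proposition \ref{exact},
\[
|\langle\Op_{h_j}(H_pb)u_j,u_j\rangle|
\leq|\langle\Op_{h_j}(H_pb)w_j,w_j\rangle|+C\eps_j\leq C\eps_j .
\]
Finally, $\int_{S^*X}H_pb\,d\mu=0$ because $\mu$ is invariant.
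\end{proof}

\section{Mass far in the cusp}

For large $R>c$, let $\phi_R\in C_c^\infty(X;[0,1])$ be equal to $1$ outside
$\{r>R\}$.

\begin{prop}\label{cusp}
We have $M(\phi_R)\leq Ce^{-R/3}$.
\end{prop}

\begin{proof}
Let $m_j$ be the mass of $u_j$ above height $R$ in a given cusp. The zero mode
vanishes there, so
\[
m_j=\int_R^\infty\sum_{k\neq0}|v_{j,k}(r)|^2\,dr .
\]
Let $L=e^{R/3}$ and $\lambda_j\leq\lambda$. By \eqref{parseval}, the pairs $(k,r)$
with $|k|e^r>L\lambda$ contribute to $m_j$ at most
$(2\pi L\lambda)^{-2}\|\nabla u_j\|^2\leq L^{-2}$. For each $r$, there remain at
most $2L\lambda e^{-r}$ values of $k\neq0$, and we apply Lemma \ref{key} to each
of them:
\[
\sum_{\lambda_j\leq\lambda}m_j
\leq\frac{N(\lambda)}{L^2}+\int_R^\infty2L\lambda e^{-r}\cdot4\lambda\,dr
=\big(N(\lambda)+8\lambda^2\big)e^{-2R/3}.
\]
Since $m_j^2\leq m_j$, \eqref{count} gives $\|m_j\|_\av\leq Ce^{-R/3}$. To finish,
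note that $1-\langle\phi_Ru_j,u_j\rangle$ lies between $0$ and the sum of the
$m_j$ over the cusps, and that $0\leq1-\int\phi_R\,d\mu\leq Ce^{-R}$.
\end{proof}

\section{Proof of the main theorem}\label{end}

Let $a\in S^0_\comp$ and $I=\int_{S^*X}a\,d\mu$. For any $b\in C_c^\infty(T^*X)$,
Propositions \ref{bound} and \ref{invariance} give
\begin{align*}
M(a)&\leq M(a-I\phi_R-H_pb)+M(H_pb)+|I|M(\phi_R)\\
&\leq C_0\|a-I\phi_R-H_pb\|_{L^2(S^*X)}+|I|M(\phi_R).
\end{align*}
Let $R\to\infty$. Then $\phi_R\to1$ in $L^2(S^*X)$, and Proposition \ref{cusp}
leaves us with
\begin{equation}\label{last}
M(a)\leq C_0\|a-I-H_pb\|_{L^2(S^*X)} .
\end{equation}

Suppose that $F\in L^2(S^*X)$ is orthogonal to all the functions $H_pb$. For every
$b\in C_c^\infty(T^*X)$, we have $b\circ\Phi^t\in C_c^\infty(T^*X)$, and so
\[
\frac d{dt}\langle b\circ\Phi^t,F\rangle=\langle H_p(b\circ\Phi^t),F\rangle=0 .
\]
Thus $F$ is invariant under the flow, hence constant by ergodicity. As $a-I$ is
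orthogonal to the constants, it lies in the closure of the space of the $H_pb$.
The right-hand side of \eqref{last} can therefore be made arbitrarily small, and
$M(a)=0$. \qed

\appendix

\section{Hilbert--Schmidt norm of a pseudodifferential operator}

We recall why \eqref{hs} holds. Let $K_h(x,y)$ be the kernel of $\Op_h(b)$ with
respect to the Riemannian measure. In the $i$-th chart, where this measure is
$\rho(y)dy$, the $i$-th term of $h^2K_h$ is
\[
\frac{\chi_i(x)\chi_i(y)}{(2\pi)^2\rho(y)}
\int_{\R^2}e^{i(x-y)\cdot\xi/h}\,b\Big(\frac{x+y}2,\xi\Big)d\xi .
\]
So $K_h$ has a fixed compact support, and integration by parts gives
$|h^2K_h|\leq C(1+d(x,y)/h)^{-2}$. For a small fixed $\delta>0$, the region
$d(x,y)\geq\delta$ thus contributes $\mathcal O(h^2)$ to $h^2\iint|K_h|^2$. In the
remaining region, substitute $y=\exp_x(hz)$ with $z\in T_xX$. Since
$\sum\chi_i^2=1$,
\[
h^2K_h(x,\exp_x(hz))\longrightarrow(2\pi)^{-2}\int_{T_x^*X}e^{-i\xi(z)}b(x,\xi)\,d\xi
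\qquad\text{as }h\to0,
\]
where $d\xi$ is now the measure induced by the metric. Dominated convergence and
Plancherel's formula in each fiber give \eqref{hs}.

\end{document}
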